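\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\y{\mathbf{y}}
\def\p{\mathbf{p}}
\def\tM{\widetilde{M}}
\def\tX{\widetilde{X}}
\def\tS{\widetilde{S}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Ordered groups, eigenvalues, links and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay and Rolfsen proved that an automorphism preserving a bi-ordering of a nontrivial finitely generated group has a positive real eigenvalue. We extend their theorem to several variables, and to a class of normal subgroups which need not be finitely generated. As an application, if a link of two or more components has nonabelian bi-orderable group and its Alexander and Thurston norms agree, then its multivariable Alexander polynomial has a positive real zero, possibly at infinity. For fibred links whose polynomial is irreducible over the reals this condition is also sufficient. The hypothesis on the norms cannot be omitted, even for fibred links in $S^3$.
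\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about bi-orderability of $3$-manifold groups comes from the Alexander polynomial. Perron and Rolfsen \cite{PR} showed that a fibred knot has bi-orderable group when all roots of its polynomial are real and positive. Clay and Rolfsen \cite{CR} showed that one such root is necessary. They deduced this from a general theorem: if an automorphism of a nontrivial finitely generated group $G$ preserves a bi-ordering, then it has a positive real eigenvalue on $H_1(G;\mathbb{Q})$. The obstruction was extended to certain one-relator groups by Chiswell, Glass and Wilson \cite{CGW}. Ito \cite{Ito} extended it to a class of HNN extensions, including the groups of all knots whose Alexander polynomial has degree twice the genus.

These results use a single variable, and they say nothing when $1$ is an eigenvalue. That is the case for every braid and for every fibred link of more than one component. Sufficient conditions are available in this setting \cite{CCR,JL,JST2}, but obstructions have been found family by family or by computer search \cite{KR,JST1}. Our purpose is to give an obstruction in several variables.

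We say that a Laurent polynomial has a \emph{nonnegative zero} if it, or the sum of its terms lying on some face of its Newton polytope, vanishes at a point with positive real coordinates. In one variable this just means a positive real root. In the next two theorems $M$ is a compact connected orientable $3$-manifold whose boundary is a nonempty union of tori, $b_1(M)\ge 2$, and $\Delta_M$ is its multivariable Alexander polynomial. Recall that the Alexander norm on $H^1(M)$ is at most the Thurston norm \cite{McM}.

\begin{theorem}\label{links}
Suppose $\pi_1(M)$ is nonabelian and bi-orderable. Then either $\Delta_M$ has a nonnegative zero, or the Alexander norm of some class is strictly less than its Thurston norm.
\end{theorem}

No fibration is assumed. The two norms agree, for instance, for all nonsplit alternating links \cite{OS}. Links of three or more components have $\Delta_M(1,\dots,1)=0$, so among links the theorem is an obstruction for those with two components. In the fibred case it is often the only obstruction.

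\begin{theorem}\label{iff}
Suppose $M$ fibres over $S^1$, its Alexander and Thurston norms agree, and $\Delta_M$ is irreducible over $\R$. Then $\pi_1(M)$ is bi-orderable if and only if $\Delta_M$ has a nonnegative zero.
\end{theorem}

In view of \cite{CR}, one would expect the second alternative of Theorem \ref{links} to be superfluous when $M$ is fibred. This is false.

\begin{theorem}\label{example}
There is a fibred two-component link in $S^3$ with bi-orderable group and Alexander polynomial $\Delta(a,b)=(a^2-a+1)^2$.
\end{theorem}

The obstruction comes from our main theorem, which is purely algebraic. It concerns \emph{taut} normal subgroups, defined in Section \ref{eigen}. Roughly, $N$ is taut if large convex regions of the corresponding abelian cover inject into its first homology. Finitely generated subgroups are always taut.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated bi-orderable group, and let $N$ be a nontrivial taut normal subgroup with $A=\Gamma/N\cong\Z^r$, $r\geq1$. Then every polynomial in $\R[A]$ which annihilates $H_1(N;\R)$ has a nonnegative zero.
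\end{theorem}

The theorem of Clay and Rolfsen is the case $\Gamma=G\rtimes\Z$, $N=G$, applied to the characteristic polynomial. When $1$ is an eigenvalue one may instead take $A$ to be the maximal free abelian quotient of $\Gamma$.

Section 2 collects facts about orderings. Section 3 proves the main theorem and gives a test for tautness by Fox calculus. Theorems \ref{links}, \ref{iff} and \ref{example} are proved in Sections 4, 5 and 6. In the last section we show that none of the braids $\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_{n-1}^{\pm1}$ preserves a bi-ordering of the free group.

\section{Orderable groups}

A \emph{bi-ordering} of a group is a total ordering invariant under left and right multiplication. If $K$ is normal in $\Gamma$, then a bi-ordering of $\Gamma/K$ and a $\Gamma$-invariant bi-ordering of $K$ combine lexicographically to bi-order $\Gamma$. Homology has real coefficients unless otherwise indicated.

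The following comes from applying H\"older's theorem to the quotient by the maximal proper convex subgroup \cite[Section 2]{CR}.

\begin{lemma}\label{holder}
A nontrivial finitely generated bi-ordered group has a nonzero nondecreasing homomorphism to $\R$.
\end{lemma}

Orderings of real vector spaces are required to be invariant under addition and multiplication by positive scalars. In finite dimensions every such ordering is lexicographic in some basis, so a nonzero nondecreasing functional is unique up to a positive factor. The next lemma is the method of \cite{PR}; forms of it in infinite rank appear in \cite{CCR,JL}.

\begin{lemma}\label{free}
Let $K$ be a free normal subgroup of $\Gamma$ with $\Gamma/K$ bi-orderable. If the vector space $H_1(K)$ has a $\Gamma$-invariant ordering, then $\Gamma$ is bi-orderable.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be ordered vector spaces. Given $0\neq x\in V\otimes W$, let $V_x$ be the smallest subspace with $x\in V_x\otimes W$, and let $\ell$ be a nonzero nondecreasing functional on $V_x$. Call $x$ positive if $(\ell\otimes1)x>0$. If $e_1,\dots,e_n$ is a lexicographic basis of any subspace containing $V_x$ and $x=\sum e_i\otimes w_i$, this says that the first nonzero $w_i$ is positive. So we have a canonical ordering of $V\otimes W$.

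It follows that every $H_1(K)^{\otimes k}$ has an invariant ordering. The $k$-th lower central quotient of $K$ embeds equivariantly in $H_1(K)^{\otimes k}$ \cite[Lemma 4.5]{PR}, and the lower central series has trivial intersection. Giving each element the sign of its leading term defines a $\Gamma$-invariant bi-ordering of $K$.
\end{proof}

For a free abelian group $A$, call an element of $\R[A]$ \emph{positive} if it is nonzero and has no negative coefficient. The following argument is classical in the theory of ordered metabelian groups \cite{KK}.

\begin{lemma}\label{module}
Let $V$ be an $\R[A]$-module in which no positive polynomial kills a nonzero vector. Then $V$ has an $A$-invariant ordering.
\end{lemma}

\begin{proof}
Let $C\subset V\setminus\{0\}$ be maximal among subsets closed under addition and under multiplication by positive polynomials. Suppose $v\ne0$ and $\pm v\notin C$. Adjoining $v$ to $C$ must produce $0$, so $-qv\in C$ for some positive $q$. Likewise $q'v\in C$ for some positive $q'$. Then $\pm qq'v\in C$, which is absurd. Hence $C$ is the positive cone of an ordering.
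\end{proof}

\section{Eigenvalues}\label{eigen}

Let $\Gamma$ be finitely generated and let $A=\Gamma/N\cong\Z^r$ with $r\ge1$. Conjugation makes $H_1(N)$ a finitely generated $\R[A]$-module. For $f\in\R[A]$ and $\psi\in\Hom(A,\R)$, let $f_\psi$ be the sum of the terms of $f$ on which $\psi$ is largest. Thus $f_0=f$ and $(fg)_\psi=f_\psi g_\psi$. The polynomial $f$ has a nonnegative zero when some $f_\psi$ vanishes at a point of $\Hom(A,\R_{>0})$. We include $f=0$.

\begin{theorem}[Handelman \cite{Ha}; see also \cite{DT}]\label{handelman}
A polynomial $f\in\R[A]$ divides a positive polynomial if and only if it has no nonnegative zero.
\end{theorem}

Let $X$ be a finite connected graph with an epimorphism $\pi_1(X)\to\Gamma$. Let $\tX$ be its cover with deck group $A$, based at a vertex $o$. A \emph{height function of slope} $\psi\in\Hom(A,\Z)$ is an integer function $h$ on the vertices and edges of $\tX$ such that $h(a\sigma)=h(\sigma)+\psi(a)$ and no edge is lower than either of its endpoints. Given height functions $h_1,\dots,h_m$ and $\y\in\Z^m$, let $Y(\y)$ be the subgraph on which $h_i\le y_i$ for all $i$. If $o\in Y(\y)$, let $N(\y)\le N$ be the image of $\pi_1(Y(\y),o)$.

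\medskip\noindent\textbf{Definition.}
The subgroup $N$ is \emph{taut} if, for any primitive $\psi_1,\dots,\psi_m\in\Hom(A,\Z)$, there are such a graph $X$ and height functions $h_i$ of slope $\psi_i$ for which
$$H_1(N(\y))\to H_1(N)$$
is injective whenever all the $y_i$ are sufficiently large.
\medskip

If $N$ is finitely generated then $N(\y)=N$ for large $\y$, so $N$ is taut.

The use of a positive multiple below is taken from Ito \cite{Ito}, and exhausting an abelian cover by convex regions goes back to Bieri and Strebel \cite{BS}. The key point is that regions modelled on the Newton polytope of the positive multiple grow in an exactly self-similar way.

Let $E\subset A$ be a finite set whose convex hull $P\subset A\otimes\R$ has the origin in its interior. Write $P=\{\psi_i\le p_i\}$, with one primitive $\psi_i$ for each facet, so that the $p_i$ are positive integers. Choose any $X$ and height functions $h_i$ of slope $\psi_i$. Put $Y_k=Y(k\p)$ and $N_k=N(k\p)$. The graphs $Y_k$ are finite and exhaust $\tX$.

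\begin{lemma}\label{growth}
There are lifts $g_a\in\Gamma$ of the elements $a\in E$ such that, for all large $k$, the group $N_{k+1}$ is generated by the subgroups $g_aN_kg_a^{-1}$.
\end{lemma}

\begin{proof}
Call $s^k_i(\sigma)=kp_i-h_i(\sigma)$ the \emph{slacks} of a cell $\sigma$ in $Y_k$. For $a\in E$ we have $aY_k\subset Y_{k+1}$, and
\begin{equation}\label{slack}
\sigma\in aY_k\iff s_i^{k+1}(\sigma)\ge p_i-\psi_i(a)\ \text{ for all } i .
\end{equation}
Let $L$ be the largest of the numbers $p_i-\psi_i(a)$. Fix a path from $o$ to $ao$ and let $g_a$ be its image in $\Gamma$. For large $k$ this path lies in $aY_k$, so the image of $\pi_1(aY_k,o)$ is $g_aN_kg_a^{-1}$. We must therefore write each loop of $Y_{k+1}$ at $o$ as a product of loops, each lying in some $aY_k$. We use three facts.

(i) There is a constant $C$ such that every vertex $v$ is joined to $o$ by a path on which $h_i\le\max(h_i(v),0)+C$ for all $i$. Indeed, follow a straight segment in $A\otimes\R$ to within bounded distance. Call a vertex of $Y_k$ \emph{deep} if all its slacks are at least $L+C$. For large $k$ the vertex $o$ is deep. By \eqref{slack}, every deep vertex of $Y_{k+1}$ is then joined to $o$ by a path lying in all the $aY_k$.

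(ii) There is a constant $D$ such that, for large $k$, each vertex $v$ in the component of $o$ in $Y_k$ is joined to a deep vertex by a path in $Y_k$ of length at most $D$. To see this, consider all such pairs $(k,v)$ with $v$ in a given $A$-orbit. By Dickson's lemma, their slack vectors in $\mathbb{N}^m$ have finitely many minimal elements. For each of these choose a pair $(k',v')$ realizing it and a path in $Y_{k'}$ from $v'$ to $o$. If $s^k(v)\ge s^{k'}(v')$, translate this path so that it starts at $v$. No slack decreases, so the translate lies in $Y_k$ and ends at a deep vertex.

(iii) For large $k$, every path in $Y_{k+1}$ of length at most $2D+1$ lies in some $aY_k$. Let $I$ be the set of $i$ for which $s_i^{k+1}<L$ somewhere on the path. Write a vertex of the path as $a_0v_0$, with $v_0$ in a fixed finite set of orbit representatives. The point $a_0/(k+1)$ of $A\otimes\R$ satisfies $\psi_i\le p_i+O(1/k)$ for all $i$, and $\psi_i=p_i+O(1/k)$ for $i\in I$. By compactness, once $k$ is large the facets indexed by $I$ have a common point. They then have a common vertex $a$, which belongs to $E$. By \eqref{slack} the path lies in $aY_k$.

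Now join each vertex of the given loop to a deep vertex by (ii), and that vertex to $o$ by (i). This expresses the loop as a product of loops, one for each of its edges. Each consists of a path of length at most $2D+1$ and two paths lying in all the $aY_k$. Apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose some annihilator has no nonnegative zero. By Theorem \ref{handelman}, $H_1(N)$ is annihilated by a polynomial $q=\sum_{a\in E}q_aa$ with all $q_a>0$. Multiplying by another positive polynomial, we may assume that the origin is interior to the convex hull of $E$. Choose $X$ and $h_i$ as in the definition of tautness, for the facet normals $\psi_i$ of this polytope. Take $k$ so large that $N_k\ne1$, Lemma \ref{growth} holds, and $H_1(N_{k+1})\to H_1(N)$ is injective.

Bi-order $\Gamma$, and let $\chi\colon N_{k+1}\to\R$ be given by Lemma \ref{holder}. Let $z$ be the largest element of a finite symmetric generating set of $N_k$. Conjugation preserves the ordering, so for every generator $w$ and every $a\in E$,
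$$|\chi(g_awg_a^{-1})|\le\chi(g_azg_a^{-1}).$$
The elements $g_awg_a^{-1}$ generate $N_{k+1}$ and $\chi\ne0$. Hence the numbers $\chi(g_azg_a^{-1})$ are nonnegative and not all zero. So $\chi$ is positive on the class
$$\sum_{a\in E}q_a[g_azg_a^{-1}]\in H_1(N_{k+1}).$$
But the image of this class in $H_1(N)$ is $q[z]=0$, contrary to injectivity.
\end{proof}

The \emph{Alexander polynomial} $\Delta$ of $(\Gamma,N)$ is the order of the module $H_1(N)$. It is nonzero exactly when that module is torsion.

\begin{lemma}\label{primes}
If $\Gamma$ has a presentation of deficiency one and $\Delta\neq0$, then the associated primes of $H_1(N)$ are the principal ideals generated by the irreducible factors of $\Delta$.
\end{lemma}

\begin{proof}
The $A$-cover of the presentation complex has chain complex $\R[A]^n\to\R[A]^{n+1}\to\R[A]$. Since $H_1(N)$ is torsion, the first map is injective. Its cokernel contains $H_1(N)$ and has projective dimension at most one. By the Auslander--Buchsbaum formula, the associated primes of $H_1(N)$ have height one. The height one primes in the support of a torsion module are the factors of its order.
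\end{proof}

In particular a power of $\Delta$ annihilates $H_1(N)$, which gives the following.

\begin{corollary}\label{defone}
If $\Gamma$ is bi-orderable and has a presentation of deficiency one, and $N$ is nontrivial and taut, then $\Delta$ has a nonnegative zero.
\end{corollary}

Tautness can often be read from a presentation $\langle x_1,\dots,x_l\mid r_1,\dots,r_n\rangle$, such as that of the mapping torus of a free group automorphism. The image of the Fox derivative $\partial r_i/\partial x_j$ in $\R[A]$ is a sum of terms $\pm a$, one for each occurrence of $x_j^{\pm1}$ in $r_i$. Given $\psi$, let $m_{ij}$ be the largest value of $\psi$ on these terms before any are collected, or $-\infty$ if there are none. Call the presentation \emph{cancellation-free} if, for each $\psi\in\Hom(A,\Z)$, some nonzero $n\times n$ minor has $\psi$-degree $\max_\pi\sum_im_{i,\pi(i)}$. Here $\pi$ runs over the bijections from the rows to the columns of that minor.

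\begin{proposition}\label{fox}
If $\Gamma$ has a cancellation-free presentation, then $N$ is taut.
\end{proposition}

\begin{proof}
Let $X$ be the $1$-skeleton of the presentation complex. In the $A$-cover, let $e_j$ and $\sigma_i$ be the preferred lifts of the edges and $2$-cells. Fix $\psi$ and a minor as above. By duality for the assignment problem (Egerv\'ary's theorem), there are integers $u_i$, and $v_j$ for the columns of the minor, such that $u_i-v_j\ge m_{ij}$ and $\sum u_i-\sum v_j$ is the degree of the minor. Put $h(\sigma_i)=u_i$ and $h(e_j)=v_j$. Give the remaining edges, and then the vertex, sufficiently low heights, and extend with slope $\psi$. No $2$-cell is lower than an edge of its attaching path.

Keep only the terms of degree $u_i-v_j$ in the $(i,j)$ entry of the minor. The resulting matrix has as its determinant the leading part of the minor, which is nonzero. Hence the greatest height occurring in a nonzero $2$-chain also occurs in its boundary.

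Do this for each of $\psi_1,\dots,\psi_m$. If a cycle in $Y(\y)$ bounds a $2$-chain, then every cell of that chain has heights at most $\y$, and so is attached along $Y(\y)$. Thus a loop class of $Y(\y)$, or a real combination of such, which vanishes in $H_1(N)$ already vanishes in $H_1(N(\y))$.
\end{proof}

\section{The Thurston norm}

In this section $M$ is a compact connected orientable $3$-manifold with empty or toral boundary. We put $\Gamma=\pi_1(M)$ and $A=H_1(M;\Z)/\text{torsion}$, and assume that $A$ has rank $r\ge2$. Let $\tM$ be the $A$-cover, so that $N=\pi_1(\tM)$ and $\Delta=\Delta_M$.

The Alexander norm $\|\psi\|_\Delta$ is the width of the Newton polytope of $\Delta$ in the direction $\psi$. The Thurston norm $\|\psi\|_T$ of an integral class is the least value of $\chi_-(S)$ over properly embedded oriented surfaces $S$ dual to $\psi$. Here $\chi_-$ is the sum of $\max(0,-\chi)$ over the components \cite{Th}.

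\begin{theorem}\label{taut}
If $\Delta\neq0$ and the two norms agree, then $N$ is taut.
\end{theorem}

Assume these hypotheses. We have $H_2(\tM,\partial\tM)\cong H^1(M;\R[A])$, and an exact sequence
$$H^1(A;\R[A])\to H^1(M;\R[A])\to\Hom_{\R[A]}(H_1(\tM),\R[A]).$$
The left term vanishes because $r\ge2$, and the right term because $\Delta\neq0$. Consequently \emph{any compact surface in $(M,\partial M)$ which lifts to $\tM$ is null-homologous}. This applies in particular to spheres and discs, embedded or not.

Let $\psi_1,\dots,\psi_m$ be primitive classes. Consider families of cooriented surfaces $S_i$ in general position, with $S_i$ dual to $\psi_i$ and $\chi_-(S_i)=\|\psi_i\|_T$. A \emph{double curve} is a component of some $S_i\cap S_j$ with $i\neq j$. Choose a family which minimizes, in this order, the numbers of triple points, of double curves, and of components.

\begin{lemma}\label{position}
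This family has the following properties.
\begin{enumerate}
\item[(a)] No nonempty union of components of one $S_i$ is null-homologous. Hence no component lifts to $\tM$, and none is a sphere or a disc.
\item[(b)] No closed double curve bounds a disc in any $S_i$.
\item[(c)] There is no component $W$ of $M\setminus(S_i\cup S_j)$ which misses $\partial M$, lifts to a relatively compact subset of $\tM$, and has the coorientations pointing inward along its whole frontier.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a union could be deleted.

(b) Suppose there are such discs. Take one, $D\subset S_i$, with the fewest triple points in its interior, and minimal under inclusion among these. Its interior contains no closed double curve. Say $\partial D\subset S_j$ with $j\ne i$; then the interior of $D$ misses $S_j$.

If $\partial D$ bounded no disc in $S_j$, compressing along $D$ would lower $\chi_-(S_j)$, unless the component containing $\partial D$ were a torus or an annulus. Such a component would compress to a sphere or to two discs, contrary to (a). So $\partial D$ bounds a disc $D'\subset S_j$.

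Replace $D'$ by a copy of $D$ pushed off $S_i$. The new $S_j$ is homeomorphic and homologous to the old one. We lose the triple points on $\partial D$ and in the interior of $D'$, and gain one for each in the interior of $D$. By the choice of $D$ and of the family, $\partial D$ carries no triple point. No double curve then meets the interior of $D$, so the replacement creates no triple points and reduces the number of double curves. This is a contradiction.

(c) Let $F_i=\overline W\cap S_i$ and $F_j=\overline W\cap S_j$. Their common boundary $F_i\cap F_j$ consists of closed double curves. It is nonempty, since otherwise the frontier of $W$ would consist of closed components which lift to $\tM$. Of the four quadrants around each of these curves, only the one on the positive side of both surfaces belongs to $W$. Form
$$S_i'=(S_i\setminus F_i)\cup F_j,\qquad S_j'=(S_j\setminus F_j)\cup F_i,$$
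and round the corners so that the two surfaces are disjoint near $F_i\cap F_j$. They are embedded. With the coorientations of the exchanged pieces reversed, they are homologous to $S_i$ and $S_j$. The sum of the Euler characteristics is unchanged.

Neither surface has a sphere or disc component. Such a component would be an old one, contrary to (a), or would contain an innermost disc, contrary to (b). So the sum of the values of $\chi_-$ is unchanged, and both surfaces are norm-minimizing. If $F_i\cap F_j$ carries a triple point, we have reduced the number of triple points. Otherwise we have reduced the number of double curves and kept the number of triple points. Either way minimality is contradicted.
\end{proof}

On the complement in $\tM$ of the preimage of $S_i$ there is a locally constant integer function $f_i$, which increases by one on crossing that preimage positively. It satisfies $f_i(ax)=f_i(x)+\psi_i(a)$. Let $Z_i(y)$ be the closure of $\{f_i\le y\}$. The dimension count in the next lemma is the one behind McMullen's inequality \cite{McM}.

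\begin{lemma}\label{half}
$H_2(\tM,Z_i(y))=0$ for all $i$ and $y$.
\end{lemma}

\begin{proof}
Drop the index $i$. Let $A_0=\ker\psi$, let $\F$ be the field of fractions of $\R[A_0]$, and choose $t\in A$ with $\psi(t)=1$. Let $V$ be the closure of $\{f=0\}$, with bottom $\tS$ and top $t\tS$. Then $\tS/A_0=S$, and $V/A_0$ is $M$ cut open along $S$. Tensor products below are over $\R[A_0]$.

By Lemma \ref{position}(a), every component of $\tS$, and hence of $V$, has infinite stabilizer in $A_0$. So $H_0(\tS)\otimes\F$, $H_0(V)\otimes\F$, $H_2(\tS)$ and $H_3(V)$ all vanish. Put $n=\|\psi\|_T$. Since $\chi(V/A_0)=\chi(S)=-n$,
$$\dim H_1(\tS)\otimes\F=n,\qquad \dim H_1(V)\otimes\F=n+\dim H_2(V)\otimes\F .$$
Let $\iota_-$ and $\iota_+$ be induced by the inclusions of $\tS$ as the bottom and the top of $V$. By Mayer--Vietoris, $t\iota_--\iota_+$ presents $H_1(\tM)\otimes\F$ over $\F[t^{\pm1}]$. That module is torsion, so $H_2(V)\otimes\F=0$ and the matrix is $n\times n$. Its determinant is $\Delta$ up to a unit, and so has breadth $\|\psi\|_\Delta=n$ in $t$. Therefore $\iota_-$ is invertible over $\F$, and $H_2(V,\tS)\otimes\F=0$.

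By (a) again, each component of $V/A_0$ has some boundary outside the bottom copy of $S$. Hence $(V/A_0,S)$ collapses to a relative $2$-complex, and $H_2(V,\tS)$ is a submodule of a free $\R[A_0]$-module. It has rank zero, so it vanishes. By excision $H_2(Z(y+1),Z(y))=0$ for all $y$. The lemma follows by induction and passage to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taut}]
Triangulate $M$ with all the $S_i$ as subcomplexes. Fix $\y$ and write $Z_i=Z_i(y_i)$. We claim that $H_2(\tM,Z_1\cap\dots\cap Z_j)=0$ for each $j$. Put $Z=Z_1\cap\dots\cap Z_{j-1}$. There is an exact sequence
$$H_3(\tM,Z\cup Z_j)\to H_2(\tM,Z\cap Z_j)\to H_2(\tM,Z)\oplus H_2(\tM,Z_j).$$
By induction and Lemma \ref{half}, it suffices to show that the first group is zero.

Suppose a tetrahedron outside $Z\cup Z_j$ occurs in a relative $3$-cycle. For some $i<j$ it lies in a component $B$ of $\tM\setminus(Z_i\cup Z_j)$. The cycle condition forces every tetrahedron of $B$ to occur, and forbids $B$ to meet $\partial\tM$. Thus $B$ is relatively compact. Among the regions into which the preimage of $S_i\cup S_j$ cuts $B$, take one where $f_i+f_j$ is largest. All coorientations point into this region, so its image in $M$ violates Lemma \ref{position}(c). The claim follows.

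Let $X$ be the $1$-skeleton of $M$, and let $h_i(\sigma)$ be the least $y$ with $\sigma\subset Z_i(y)$. Then $Y(\y)$ is the $1$-skeleton of $Z_1\cap\dots\cap Z_m$. By the claim, the first homology of the component of $o$ in this intersection injects into $H_1(N)$. This injection factors through a surjection onto $H_1(N(\y))$. So $H_1(N(\y))\to H_1(N)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
We may assume that $\Delta\ne0$ and that the norms agree, so $N$ is taut. It is nontrivial because $\Gamma$ is nonabelian. Since $\partial M\neq\emptyset$ and $\chi(M)=0$, the group $\Gamma$ has a presentation of deficiency one. Apply Corollary \ref{defone}.
\end{proof}

\section{Fibrations and fibred links}

For a converse to Theorem \ref{links} no assumption on the norms is needed. The following is in the spirit of \cite{PR,JL}.

\begin{proposition}\label{converse}
Let $M$ be as in Theorem \ref{links}, with no assumption on $\pi_1(M)$, and suppose $M$ fibres over $S^1$. If every irreducible factor of $\Delta_M$ over $\R$ has a nonnegative zero, then $\pi_1(M)$ is bi-orderable.
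\end{proposition}

\begin{proof}
The subgroup $N$ lies in the fundamental group of the fibre, so it is free. Also $\Delta_M\neq0$, because $M$ is fibred. By Lemma \ref{primes} and Theorem \ref{handelman}, no associated prime of $H_1(N)$ contains a positive polynomial. So no positive polynomial kills a nonzero vector. Apply Lemmas \ref{module} and \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Since $\Delta_M$ is not a unit, $N\ne1$. Now combine Theorem \ref{taut} and Corollary \ref{defone} with Proposition \ref{converse}.
\end{proof}

Irreducibility cannot be dropped from Theorem \ref{iff}. Tying a trefoil into one component of a link multiplies $\Delta$ by a further factor, so any nonnegative zero survives. But the new group contains the trefoil group, which is not bi-orderable.

\section{A fibred link without nonnegative zeros}

Dunfield \cite{Du} showed that the two norms can differ on a fibred manifold. In this section we exploit such a difference to prove Theorem \ref{example}. Write $[x,y]=xyx^{-1}y^{-1}$, and consider
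$$Q=\langle b,c\mid c=[c_1,c_2]\rangle,\qquad\text{where } c_j=b^jcb^{-j}.$$

\begin{lemma}\label{Q}
The group $Q$ has a bi-ordering in which $c_1>c$, and in which an element is positive whenever its exponent sum in $b$ is positive.
\end{lemma}

\begin{proof}
Put $x=c_1$ and $y=c_2$. Then $Q$ is the ascending HNN extension of the free group $F=\langle x,y\rangle$ in which conjugation by $b^{-1}$ is the injective endomorphism $\theta(y)=x$, $\theta(x)=[x,y]$.

Use the Magnus expansion $x\mapsto1+\xi$, $y\mapsto1+\eta$. Give $\eta$ weight $1$ and $\xi$ weight $\lambda=(1+\sqrt5)/2$. For $g\neq1$, let $\ell(g)$ be the part of $g-1$ of lowest weight. Let $\bar\theta$ be the algebra endomorphism $\eta\mapsto\xi$, $\xi\mapsto\xi\eta-\eta\xi$. It multiplies weights by $\lambda$, since $\lambda^2=\lambda+1$. It is injective, since the leading words $\xi$ and $\eta\xi$ generate a free monoid. Hence $\ell(\theta g)=\bar\theta\ell(g)$.

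The positive weights form a discrete set. Taking them in increasing order, we can order each weight space so that $\bar\theta$ is order-preserving. The sign of $\ell(g)$ then defines a $\theta$-invariant bi-ordering of $F$. It extends to a $b$-invariant bi-ordering of $\bigcup_kb^kFb^{-k}$, which is the kernel of the exponent sum in $b$. Since $c_1=x\ne[x,y]=c$, reversing this ordering if necessary makes $c_1>c$. Extend it lexicographically to $Q$.
\end{proof}

We now construct the link. Let $T$ be a torus with an open disc removed, with $\pi_1(T)=\langle u,v\rangle$. Let $\tau$ be the product of two Dehn twists which induces $u\mapsto v$, $v\mapsto u^{-1}v$. It is the monodromy of a trefoil, and we take it to be the identity on a collar of $\partial T$.

Drill out of $T\times[0,1]$ a boundary-parallel arc lying over this collar, with endpoints in $\partial T\times(0,1)$. The result is a handlebody $H$ of genus three. Its boundary is the union of an annulus $R$ around the arc and a surface $\Sigma$ of genus two, with boundary circles $C_1$ and $C_2$. With base point on $C_1$, the group $\pi_1(H)$ is free on $u,v,b$, where $b$ generates $\pi_1(R)$. The map $\tau\times\mathrm{id}$ preserves $H$. Once $C_2$ is capped off, its restriction to $\Sigma$ is the monodromy of the square knot. Put
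$$w=[bvb^{-1},b^2vb^{-2}].$$

Regard $H$ as a handlebody carrying $v$ and $b$, with a $1$-handle for $u$ attached away from $R$. Choose framed loops along which one foot of this handle can slide, avoiding $R$ and the other foot. We take one loop representing $v$, and one representing $b$ which is freely homotopic to $C_2$. Sliding the foot along the word $w^{\pm1}$ in these loops gives a homeomorphism $g$ of $H$. It is the identity on $R$, and for the appropriate sign it induces $u\mapsto uw^{-1}$, $v\mapsto v$, $b\mapsto b$.

When $C_2$ is capped off, the framed loop for $b$ becomes central in the fundamental group of the unit tangent bundle. The word $w$ then becomes trivial, and hence so does the mapping class of $g$ on the capped surface.

Let $\phi=g\circ(\tau\times\mathrm{id})$, and let $M$ be the mapping torus of $\phi|_\Sigma$. Filling the boundary torus $C_2\times S^1$ gives the exterior of the square knot. So $M$ is the exterior of a fibred two-component link in $S^3$. On $\pi_1(H)$,
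$$\phi_*(u)=v,\qquad\phi_*(v)=wu^{-1}v,\qquad\phi_*(b)=b .$$

\begin{proof}[Proof of Theorem \ref{example}]
Define $\rho\colon\pi_1(H)\to Q$ by $\rho(u)=\rho(v)=c$ and $\rho(b)=b$. Then $\rho(w)=c$, so $\rho\phi_*=\rho$. As $\pi_1(\Sigma)\to\pi_1(H)$ is onto, we obtain an epimorphism
$$\pi_1(M)=\pi_1(\Sigma)\rtimes\langle a\rangle\to Q\times\langle a\rangle .$$
Its kernel $K$ lies in $\pi_1(\Sigma)$, so it is free. Let hats denote $Q$-covers and based lifts. Then $H_1(K)=H_1(\hat\Sigma)$. By Lemmas \ref{free} and \ref{Q}, it suffices to order this space invariantly under $Q$ and $\hat\phi$.

The module $D=H_1(\hat H,\hat R)$ is free over $\R[Q]$, with basis $e_u,e_v$. By duality,
$$H_2(\hat H,\hat\Sigma)\cong H^1_c(\hat H,\hat R)\cong D^*:=\Hom_{\R[Q]}(D,\R[Q]).$$
Since $H_2(\hat H)=0$ and $H_1(\hat R)=0$, there is an equivariant exact sequence
\begin{equation}\label{seq}
0\to D^*\to H_1(\hat\Sigma)\to D .
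\end{equation}
So it is enough to order $D$ and $D^*$ invariantly.

The map $\hat\phi$ is $\R[Q]$-linear, and Fox calculus gives
$$\hat\phi(e_u)=e_v,\qquad\hat\phi(e_v)=-e_u+\omega e_v,$$
where
$$\omega=1+(1-c_1c_2c_1^{-1})\,b+(c_1-c)\,b^2 .$$
Order $Q$ as in Lemma \ref{Q}. Let $\mathcal D\supset\R[Q]$ be the Malcev--Neumann division ring of series whose supports are well-ordered under the reverse of this ordering. It is ordered by the sign of the coefficient of the largest group element \cite{Ne}. The largest term of $\omega$ is $+c_1b^2$, and $c_1b^2>1$. Hence the series
$$\mu=\omega^{-1}+\omega^{-3}+2\omega^{-5}+\cdots$$
which solves $\mu+\mu^{-1}=\omega$ defines a positive element of $\mathcal D$. The vectors $m_\pm=e_v-\mu^{\pm1}e_u$ form a basis of $\mathcal D\otimes D$, and $\hat\phi(m_\pm)=\mu^{\mp1}m_\pm$.

Order $D$ lexicographically by its coordinates in this basis, and $D^*$ lexicographically by its values on this basis. In both cases $Q$ and $\hat\phi$ multiply each coordinate, on the left or on the right, by a positive element of $\mathcal D$. So both orderings are invariant, and $\pi_1(M)$ is bi-orderable.

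To compute $\Delta$, replace $Q$ by its quotient $\langle b\rangle$. Now $\hat R$ is contractible, so the last map in \eqref{seq} is onto. The element $\omega$ becomes $1$. Thus $a$ has characteristic polynomial $a^2-a+1$ on each of the free $\R[b^{\pm1}]$-modules $D$ and $D^*$. The corresponding cover of $M$ is its universal abelian cover, so $\Delta=(a^2-a+1)^2$.
\end{proof}

This polynomial has no nonnegative zero. So tautness cannot be removed from Theorem \ref{main}, even when $\Gamma$ is the mapping torus of an automorphism of a finitely generated free group. We have not settled the following.

\begin{question}
Can the link in Theorem \ref{example} be replaced by a closed braid together with its axis, still with bi-orderable group and no nonnegative zero?
\end{question}

\section{Examples}

A braid is \emph{order-preserving} if its Artin action preserves a bi-ordering of the free group. Equivalently, the closed braid together with its axis has bi-orderable group \cite{KR}. Kin and Rolfsen showed that $\sigma_1\sigma_2\cdots\sigma_{n-1}$ and $\sigma_1\sigma_2^{-1}$ are not order-preserving. Both are cases of the following.

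\begin{theorem}
For any $n\ge2$ and any signs $\epsilon_i=\pm1$, the braid $\sigma_1^{\epsilon_1}\sigma_2^{\epsilon_2}\cdots\sigma_{n-1}^{\epsilon_{n-1}}$ is not order-preserving.
\end{theorem}

\begin{proof}
Let $g_i$ be the product of the first $i$ standard generators of the free group, with $g_0=1$. Then $\sigma_i^{\epsilon}$ sends $g_i$ to $g_{i+\epsilon}g_i^{-1}g_{i-\epsilon}$ and fixes the other $g_j$. Write $g'=sgs^{-1}$, where $s$ is the stable letter. The link group has generators $g_1,\dots,g_n,s$. Its relations are $g_n'=g_n$ and, for $1\le i<n$,
$$g_i'=g_{i+1}g_i^{-1}g_{i-1}'\quad(\epsilon_i=1),\qquad g_i'=g_{i-1}'g_i^{-1}g_{i+1}\quad(\epsilon_i=-1).$$
Abelianize by $g_i\mapsto t^i$ and $s\mapsto x$. The Fox minor omitting the column of $s$ is $(x-1)\Delta$, and the factor $x-1$ is the only entry in the row of $g_n'=g_n$. So $\Delta$ is the determinant of a tridiagonal matrix of size $n-1$, whose $i$-th row has entries
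$$-xt^{(\epsilon_i+1)/2},\qquad x+t^{\epsilon_i},\qquad-t^{(\epsilon_i-1)/2}.$$
No terms have been cancelled in these entries. Divide the $i$-th row by $(xt^{\epsilon_i})^{1/2}$. Opposite off-diagonal entries now have product $1$, and the diagonal entries are
$$d_i=(xt^{-\epsilon_i})^{1/2}+(xt^{-\epsilon_i})^{-1/2}.$$
Thus, up to a monomial, $\Delta$ is the determinant of the quadratic form $\sum d_i\xi_i^2-2\sum\xi_i\xi_{i+1}$. Every term of its expansion lies in the Newton polytope of $\prod d_i$.

For $x,t>0$ we have $d_i\ge2$, so the form is at least $(1-\cos(\pi/n))\sum d_i\xi_i^2$. Therefore
$$\Delta\ge(1-\cos(\pi/n))^{n-1}\prod d_i$$
on the positive quadrant. Letting $(x,t)$ go to infinity in the direction $\psi$, we find that $\Delta$ has the same $\psi$-degree as $\prod d_i$, and that $\Delta_\psi>0$ on the positive quadrant. So the presentation is cancellation-free and $\Delta$ has no nonnegative zero. The group is nonabelian, and by Proposition \ref{fox} and Corollary \ref{defone} it is not bi-orderable.
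\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{CCR} T. W. Cai, A. Clay and D. Rolfsen, \emph{Ordered bases, order-preserving automorphisms and bi-orderable link groups}, arXiv:2406.18876.

\bibitem{CGW} I. M. Chiswell, A. M. W. Glass and J. S. Wilson, \emph{Residual nilpotence and ordering in one-relator groups and knot groups}, Math. Proc. Camb. Phil. Soc. 158 (2015), 275--288.

\bibitem{CR} A. Clay and D. Rolfsen, \emph{Ordered groups, eigenvalues, knots, surgery and L-spaces}, Math. Proc. Camb. Phil. Soc. 152 (2012), 115--129.

\bibitem{DT} V. De Angelis and S. Tuncel, \emph{Handelman's theorem on polynomials with positive multiples}, in Codes, Systems, and Graphical Models, IMA Vol. Math. Appl. 123, Springer, 2001, 439--445.

\bibitem{Du} N. Dunfield, \emph{Alexander and Thurston norms of fibered 3-manifolds}, Pacific J. Math. 200 (2001), 43--58.

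\bibitem{Ha} D. Handelman, \emph{Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. 54 (1985), no. 320.

\bibitem{Ito} T. Ito, \emph{Alexander polynomial obstruction of bi-orderability for rationally homologically fibered knot groups}, New York J. Math. 23 (2017), 497--503.

\bibitem{JL} J. Johnson and K. Le, \emph{Order-preserving outer automorphisms of free and surface groups}, arXiv:2501.18847.

\bibitem{JST1} J. Johnson, N. Scherich and H. Turner, \emph{Searching for non-order-preserving braids algorithmically}, arXiv:2410.10595.

\bibitem{JST2} J. Johnson, N. Scherich and H. Turner, \emph{Using linking number to detect order-preserving braids}, arXiv:2612.23476.

\bibitem{KR} E. Kin and D. Rolfsen, \emph{Braids, orderings, and minimal volume cusped hyperbolic 3-manifolds}, Groups Geom. Dyn. 12 (2018), 961--1004.

\bibitem{KK} A. I. Kokorin and V. M. Kopytov, \emph{Fully ordered groups}, Halsted Press, 1974.

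\bibitem{McM} C. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 153--171.

\bibitem{Ne} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008), 671--709.

\bibitem{PR} B. Perron and D. Rolfsen, \emph{On orderability of fibred knot groups}, Math. Proc. Camb. Phil. Soc. 135 (2003), 147--153.

\bibitem{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\end{thebibliography}

\end{document}
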